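\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
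\DeclareMathOperator{\KZ}{KZ}
\DeclareMathOperator{\re}{Re}

\title[Signatures and parabolic restriction]{Signatures of representations of rational Cherednik algebras and of their parabolic restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Venkateswaran showed that, in type $A$ and for generic parameters, the asymptotic signature of a standard module over the rational Cherednik algebra is the signature of a Specht module over the Hecke algebra. Shelley-Abrahamson extended this to irreducible modules of full support over finite Coxeter groups. We treat all complex reflection groups, all real parameters and all supports. We show that every parabolic restriction of a module with a nondegenerate contravariant Hermitian form carries a canonical flat form of the same kind, which is positive definite if the original form is. This proves Etingof's conjecture that parabolic restriction preserves unitarity. We then show that the asymptotic signature of any irreducible module is the signature of its restriction at a generic point of its support. Finally, we show that the asymptotic signature lifts to a virtual character of the group, and that parabolic restriction acts on it by restriction of characters.
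\end{abstract}

\maketitle

\section{Introduction}

An invariant Hermitian form on a representation is seldom positive definite, and its signature measures how far it is from being so. Let $W$ be a finite complex reflection group acting on an $n$-dimensional space $\h$, let $c$ be a real parameter, and let $\cO_c(W)$ be category $\cO$ for the rational Cherednik algebra $H_c(W)$. We call a module in $\cO_c(W)$ \emph{Hermitian} if it is equipped with a nondegenerate contravariant Hermitian form, and \emph{unitary} if this form is positive definite. Every irreducible module is Hermitian \cite{ES}.

Let $K_0(W)$ be the ring of virtual representations of $W$. A finite-dimensional $W$-module $V$ with a nondegenerate invariant Hermitian form splits as $V^+\oplus V^-$, with the form positive on $V^+$ and negative on $V^-$. The classes $[V^\pm]\in K_0(W)$ are well defined, and $\sign V=\dim V^+-\dim V^-$. A Hermitian module $M$ is the orthogonal sum of the generalized eigenspaces $M[\eta]$ of the Euler element, and its \emph{signature character} is
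\[
\sch(M)=\sum_\eta t^\eta\big([M[\eta]^+]-[M[\eta]^-]\big).
\]

For $W=S_n$ and generic $c$, Venkateswaran \cite{V} computed $\sum_\eta t^\eta\sign M[\eta]$ for a standard module $M$. Up to a power of $t$ it has the form $p(t)/(1-t)^n$, and \cite[Theorem 1.4]{V} identifies $p(1)$ with the signature of the corresponding Specht module. Shelley-Abrahamson \cite{SA} proved that such series are rational for all $W$. For finite Coxeter groups and irreducible $L$ of full support, he also proved that the asymptotic signature of $L$ is computed by the Hecke algebra module $\KZ(L)$. His proof integrates over the real form of $\h$, which a general $W$ does not have, and $\KZ(L)$ vanishes when the support of $L$ is proper.

The functor $\KZ$ is the generic member of a family. For $b\in\h$ with stabilizer $W_b$, Bezrukavnikov and Etingof \cite{BE} defined an exact functor $\Res_b:\cO_c(W)\to\cO_c(W_b)$, where $W_b$ acts on $\h/\h^{W_b}$. As $b$ varies among the points with a given stabilizer, the modules $\Res_bM$ form a local system. Etingof conjectured that $\Res_b$ preserves unitarity; see \cite[\S1]{N}, and the end of \cite{St} for a version that includes the monodromy. The conjecture was known for $\KZ$ in type $A$ \cite{St} and then for Coxeter groups \cite{SA}, and for certain restrictions in type $B$ \cite{N}. The functor $\KZ$ for $G(\ell,1,n)$ at generic parameters is studied from this point of view in \cite{Z}, and an extension of the conjecture to arbitrary signatures is proposed in \cite[\S6.3]{SA}.

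In the theorems below $W$ is any complex reflection group and $c$ is any real parameter. The first proves Etingof's conjecture.

\begin{theorem}\label{form}
Let $M\in\cO_c(W)$ be Hermitian. Each module $\Res_bM$ carries a canonical nondegenerate contravariant Hermitian form. These forms are preserved by parallel transport in $b$ and by the action of $W$. If $M$ is unitary, they are positive definite.
\end{theorem}

In particular $\KZ(M)$ has a nondegenerate form invariant under the braid group. Next we compare signatures. For an irreducible module $L$, let $L_{\le m}$ be the sum of its lowest $m+1$ graded pieces.

\begin{theorem}\label{asym}
Let $L\in\cO_c(W)$ be irreducible with support of dimension $d$. Let $b$ be a generic point of the support, so that $\Res_bL$ is finite-dimensional, and let $N$ be the normalizer of $W'=W_b$. Then
\[
\lim_{m\to\infty}\frac{d!}{m^d}\,[L_{\le m}^{\pm}]=\frac1{[N:W']}\Ind_{W'}^W\,[(\Res_bL)^{\pm}]
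\]
in $K_0(W)\otimes\mathbb R$. In particular,
\[
\lim_{m\to\infty}\frac{\sign L_{\le m}}{\dim L_{\le m}}=\frac{\sign\Res_bL}{\dim\Res_bL}.
\]
\end{theorem}

There is also an exact identity, valid at every point $b$. Put
\[
P_M(t)=\sch(M)\cdot\sum_{i=0}^n(-t)^i\big[\textstyle\bigwedge^i\h^*\big].
\]

\begin{theorem}\label{exact}
Let $M\in\cO_c(W)$ be Hermitian.
\begin{enumerate}
\item $P_M(t)$ is a finite sum, so that $\mathsf A(M):=P_M(1)\in K_0(W)$ is defined.
\item The classes $\mathsf A(L)$, for $L$ irreducible, form a $\Z$-basis of $K_0(W)$.
\item For every $b\in\h$ we have $\mathsf A(\Res_bM)=\mathsf A(M)|_{W_b}$.
\end{enumerate}
\end{theorem}

The virtual dimension of $\mathsf A(M)$ is the number $p(1)$ above, and the case $W_b=1$ of (3) reads
\[
p(1)=\sign\KZ(M).
\]
This is \cite[Theorem 1.4]{V} for all complex reflection groups and all real parameters, with the sign of the form on $\KZ(M)$ fixed by Theorem \ref{form}. For general $b$, parts (2) and (3) determine $\sch(\Res_bM)$ as an integer combination of signature characters of irreducible modules. Combining the last two theorems gives the following.

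\begin{corollary}\label{all}
If $L$ is irreducible and $\Res_bL\ne0$, then $L$ and $\Res_bL$ have the same normalized asymptotic signature
\[
\mathsf a(M):=\lim_{t\to1^-}\frac{\sum_\eta t^\eta\sign M[\eta]}{\sum_\eta t^\eta\dim M[\eta]}.
\]
\end{corollary}

We do not obtain a closed formula for the whole signature character, of the kind given in \cite{V} for type $A$.

The form of Theorem \ref{form} is a limit of inner products of eigenvectors of the Dunkl operators, as the eigenvalue tends to infinity. The differential system behind this limit is a vector-valued relative of the one used by R\"osler and de Jeu \cite{RJ} for the Dunkl kernel of a Coxeter group. That $\Res_b$ commutes with duality up to isomorphism was proved by Losev \cite{Lo}. We do not use his result, since we need a particular isomorphism that is Hermitian and sees positivity. To prove Theorem \ref{asym} we compare the traces of an operator and of its square, an idea that goes back to Landau \cite{La}. To prove Theorem \ref{exact} we cross walls using Jantzen filtrations, as in \cite{Vo,Y,SA}.

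Section 2 contains preliminaries. In Section 3 we construct the form and prove Theorem \ref{form}. Theorem \ref{asym} is proved in Section 4, and Theorem \ref{exact} and Corollary \ref{all} in Section 5. Section 6 contains examples.

\section{Preliminaries on rational Cherednik algebras and parabolic restriction}

Hermitian forms are linear in the first argument. Fix a $W$-invariant inner product on $\h$ and an orthonormal basis $e_1,\dots,e_n$. Let $S$ be the set of reflections in $W$. For $s\in S$ choose a unit vector $r_s$ with $sr_s=\mu_sr_s$ and $\mu_s\neq1$. For $a\in\h$ write $y_a=a$ and $x_a=(\,\cdot\,,a)\in\h^*$, and abbreviate $y_i=y_{e_i}$, $x_i=x_{e_i}$. The algebra $H_c(W)$ is the quotient of $\C W\ltimes T(\h\oplus\h^*)$ by the relations
\[
[x_a,x_{a'}]=[y_a,y_{a'}]=0,\qquad [y_a,x_{a'}]=(a,a')-2\sum_{s\in S}c_s(a,r_s)(r_s,a')\,s .
\]
The class function $c$ is \emph{real} if $c_{s^{-1}}=\bar c_s$. Then $x_a^*=y_a$ and $w^*=w^{-1}$ define an antilinear anti-involution, and a form is \emph{contravariant} if $\la fu,v\ra=\la u,f^*v\ra$ for all $f\in H_c(W)$. Put $\kappa_s=2c_s/(1-\bar\mu_s)$, so that $\bar\kappa_s=\kappa_{s^{-1}}$. The Euler element
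\[
\bh=\sum_ix_iy_i+\frac n2-\sum_{s\in S}\kappa_ss
\]
satisfies $\bh^*=\bh$, $[\bh,x_a]=x_a$ and $[\bh,y_a]=-y_a$.

We recall some facts from \cite{GGOR,ES}. The category $\cO_c(W)$ consists of the modules that are finitely generated over $\C[\h]$ and on which the $y_a$ act locally nilpotently. Its objects have finite length. For $\tau\in\Irr W$, the standard module is $\Delta(\tau)=\C[\h]\otimes\tau$, with
\begin{equation}\label{dunkl}
y_a=\partial_a\otimes1-\sum_{s\in S}\kappa_s(a,r_s)\frac{1-s}{x_{r_s}}\otimes s .
\end{equation}
Its lowest $\bh$-eigenvalue is the real number $h_c(\tau)=n/2-\sum_s\kappa_ss|_\tau$. Its irreducible quotient $L(\tau)$ is Hermitian, and we take the form to be positive on $\tau$. The graded antilinear dual $M\mapsto M^\dagger$ is an exact duality of $\cO_c(W)$ that fixes each irreducible module. We write $\la\,,\,\ra$ for the contravariant pairing of $M$ with $M^\dagger$. If $M$ is Hermitian, we identify $M^\dagger$ with $M$.

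The nilpotent part $\bn$ of $\bh$ is a module endomorphism of $M$. Also $M$ is a direct sum according to the classes of the eigenvalues of $\bh$ modulo $\Z$. In estimates we may therefore assume that $M=\bigoplus_{m\ge0}M_m$, with $\bh-\bn=h+m$ on $M_m$. Put $\widehat M=\prod_mM_m$, and let $u_m$ denote the components of $u\in\widehat M$.

Fix a parabolic subgroup $W'$ with normalizer $N$, and put
\[
\fa=\h^{W'},\qquad \h'=\fa^\perp,\qquad X=\{b\in\fa:W_b=W'\}.
\]
Let $a^\perp$ be the projection of $a\in\h$ to $\h'$, and let $\bh'$ be the Euler element of $(W',\h')$. A sum over $s\notin W'$ always runs over reflections.

\begin{definition}
For $b\in X$, let $G_b(M)\subset\widehat M$ be the subspace on which all the operators $y_a-(a,b)$, $a\in\h$, are locally nilpotent. Put
\[
R_b(M)=\{u\in G_b(M): y_au=(a,b)u\text{ for all }a\in\fa\}.
\]
If $s\notin W'$ then $y_{r_s}$ is invertible on $G_b(M)$, and on $G_b(M)$ we define
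\begin{equation}\label{xt}
\tilde x_a=x_a-\sum_{s\notin W'}\kappa_s(r_s,a)\,s\,y_{r_s}^{-1}.
\end{equation}
\end{definition}

Since $[y_a,s]=-(1-\bar\mu_s)(a,r_s)\,s\,y_{r_s}$, we have
\begin{equation}\label{comm}
[y_a,\tilde x_{a'}]=(a,a')-2\sum_{s\in S\cap W'}c_s(a,r_s)(r_s,a')\,s .
\end{equation}
In particular $\tilde x_a$ preserves $G_b(M)$. The following is \cite[Theorem 3.2, \S3.5, \S3.7]{BE}, written on the dual side.

\begin{proposition}\label{BE}
The group $W'$ and the operators $\tilde x_a,y_a$ $(a\in\h')$ make $R_b(M)$ an object of $\cO_c(W')$, and $R_b(M)\cong(\Res_bM^\dagger)^\dagger$. For each $k$, the subspaces of the $R_b(M)$ killed by $(\h')^k$ form a local system of finite rank on $X$. Its horizontal sections are the families $u(b)$ whose components are antiholomorphic in $b$ and satisfy
\begin{equation}\label{hor}
\bar\partial_au=\tilde x_au\qquad(a\in\fa).
\end{equation}
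The action of $H_c(W')$ is horizontal.
\end{proposition}

\begin{remarks}
Here is the dictionary with \cite{BE}. The space $G_b(M)$ is the continuous antilinear dual of the completion of $M^\dagger$ at $b$, and $\tilde x_a$ is the adjoint of
\[
\tilde y_a=y_a-\sum_{s\notin W'}\kappa_s(a,r_s)\,x_{r_s}^{-1}s .
\]
In \cite{BE} the last $s$ is replaced by $s-1$. This amounts to conjugating $\tilde y_a$ by a local branch of the $W'$-invariant function $\varpi=\prod_{s\notin W'}x_{r_s}^{\kappa_s}$. The total exponent of each hyperplane in $\varpi$ is real, so $|\varpi|$ is single-valued and $N$-invariant. Hence flat invariant Hermitian forms in the two conventions correspond to each other.

If $M$ is Hermitian, a nondegenerate contravariant form on $R_b(M)\cong(\Res_bM)^\dagger$ identifies this module with $\Res_bM$. It therefore suffices to prove our theorems with $R_b$ in place of $\Res_b$.
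\end{remarks}

We need the exactness of $R_b$ in slightly greater generality than in \cite{BE}.

\begin{lemma}\label{ex}
Allow the parameters $c_s$ to lie in $\C[\eps]/(\eps^k)$. Then $R_b$ is exact on graded modules whose graded duals are finitely generated over $\C[\h]$.
\end{lemma}

\begin{proof}
The functor $G_b$ is exact because completion is exact on finitely generated modules. Let $a_1,\dots,a_d$ be an orthonormal basis of $\fa$, and put $D_i=y_{a_i}-(a_i,b)$. These commuting operators are locally nilpotent, and $[D_i,\tilde x_{a_j}]=\delta_{ij}$ by \eqref{comm}. Hence $D_i$ is surjective on the joint kernel of $D_1,\dots,D_{i-1}$. Now apply the snake lemma $d$ times.
\end{proof}

\section{Hermitian forms on parabolic restrictions}

Let $M\in\cO_c(W)$ and $b,b'\in X$, and let $u\in R_b(M)$ and $v\in R_{b'}(M^\dagger)$. Let $\Lambda$ be the algebra of polynomials in $\bn$ and the $y_a$ $(a\in\h')$ modulo monomials of degree $k$, where $k$ is so large that these monomials kill $u$ and $v$. For any $a\in\h$, the operator $y_a$ acts on $\Lambda u$ as the element $(a,b)+y_{a^\perp}$ of $\Lambda$, and similarly on $\Lambda v$.

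\begin{definition}
For $g\in W$ and $p,q\in\Lambda$ put
\[
F^{(m)}_g(p,q)=\la(gpu)_m,(qv)_m\ra,\qquad F_g=\sum_mF^{(m)}_g .
\]
We call $F=(F_g)_{g\in W}$ the \emph{array} of $(u,v)$, and we write $\la u,v\ra=F_1(1,1)$. Arrays lie in a finite-dimensional space depending only on $W$, $W'$ and $k$. We give it the Euclidean norm defined by a basis of $\Lambda$.
\end{definition}

The series converges by the next lemma.

\begin{lemma}\label{conv}
There are constants $m_0$ and $C$, depending only on $k$ and on bounds for $c$ and $h$, such that for $m\ge m_0$
\[
|F^{(m)}|\le|F^{(m_0)}|\,\frac{\lambda^{m-m_0}}{(m-m_0)!},\qquad \lambda=|b||b'|+C(1+|b|+|b'|).
\]
\end{lemma}

\begin{proof}
Apply $\bh-\bn$ to $(gpu)_m$ and use $x_i^*=y_i$. This gives
\[
(h+m)F_g^{(m)}(p,q)=\sum_i\la(y_igpu)_{m-1},(y_iqv)_{m-1}\ra+\Big\la\Big(\frac n2-\sum_s\kappa_ss-\bn\Big)(gpu)_m,(qv)_m\Big\ra .
\]
The first sum is $(b',gb)F_g^{(m-1)}(p,q)+O(1+|b|+|b'|)\,|F^{(m-1)}|$, and the last term is $O(|F^{(m)}|)$. So $(m-m_0)|F^{(m)}|\le\lambda|F^{(m-1)}|$ for a suitable integer $m_0$.
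\end{proof}

Now let $u=u(b)$ and $v=v(b')$ be horizontal sections, and write $F(b,b')$ for their array. By Lemma \ref{conv} it is holomorphic in $(\bar b,b')$ and may be differentiated termwise. Let $\bar\partial_a$ and $\partial'_a$ be the derivatives in $\bar b$ and $b'$ along $a\in\fa$. From \eqref{xt}, \eqref{hor} and contravariance we get
\begin{align}
\bar\partial_aF_g(p,q)&=(b',ga)F_g(p,q)+F_g(p,y_{(ga)^\perp}q)-\sum_{s\notin W'}\kappa_s(r_s,a)F_{gs}(y_{r_s}^{-1}p,q),\label{d1}\\
\partial'_aF_g(p,q)&=(a,gb)F_g(p,q)+F_g(y_{(g^{-1}a)^\perp}p,q)-\sum_{s\notin W'}\bar\kappa_s(a,r_s)F_{s^{-1}g}(p,y_{r_s}^{-1}q).\label{d2}
\end{align}
When $g\in W'$, the middle terms vanish and the sums involve only components indexed by $W\setminus W'$.

By a \emph{ball} we mean a closed ball $B$ of $\fa$ contained in $X$. We take horizontal sections over the convex set $\widetilde B=\{\rho b:\rho\ge1,\ b\in B\}$. At the points of $\rho B$, the elements $y_{r_s}^{-1}\in\Lambda$ are $O(\rho^{-1})$. For $b,b'$ in two fixed balls, \eqref{d1} and \eqref{d2} give
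\[
\frac d{d\rho}F_g(\rho b,\rho b')=2\rho\,(b',gb)F_g+O(|F|).
\]
By Gronwall's inequality, uniformly in $b$ and $b'$,
\begin{equation}\label{crude}
|F(\rho b,\rho b')|\le\exp\Big(\rho^2\max_{g\in W}\re(b',gb)+O(\rho)\Big).
\end{equation}

Call $B$ \emph{small} if $\operatorname{diam}B<\operatorname{dist}(B,gB)$ for all $g\notin W'$. Every point of $X$ is the center of a small ball. If $B$ is small, there is $\delta>0$ such that
\[
\re(b',b)-\re(b',gb)=\tfrac12\big(|b'-gb|^2-|b'-b|^2\big)\ge\delta\qquad(b,b'\in B,\ g\notin W').
\]

\begin{proposition}\label{ode}
Let $B$ be small and $b,b'\in B$. Write $e^{-\rho^2(b',b)}F(\rho b,\rho b')=(\Phi_0(\rho),\Phi_1(\rho))$, where $\Phi_0$ consists of the components with $g\in W'$ and $\Phi_1$ of the others.
\begin{enumerate}
\item The limit $\Phi_0(\infty)$ exists, and
\[
|\Phi_0(\rho)-\Phi_0(\infty)|+|\Phi_1(\rho)|\le C\rho^{-2}|F(b,b')|,
\]
where $C$ depends only on $B$, $k$ and a bound for $c$.
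\item $\Phi_0(\infty)$ does not depend on $b,b'\in B$.
\item If $\Phi_0(\infty)=0$, then $|\Phi_0(\rho)|+|\Phi_1(\rho)|=O(e^{-\delta\rho^2/2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{d1} and \eqref{d2}, for almost all $\rho$ beyond a constant we have
\begin{equation}\label{ineq}
\Big|\frac{d\Phi_0}{d\rho}\Big|\le\frac C\rho|\Phi_1|,\qquad \frac{d|\Phi_1|}{d\rho}\le-\delta\rho|\Phi_1|+\frac C\rho|\Phi_0| .
\end{equation}

(1) The function $\psi=|\Phi_0|+\rho^{-1}|\Phi_1|$ satisfies $\psi'\le C\rho^{-2}\psi$ for large $\rho$. So $\Phi_0$ is bounded. Comparison with a multiple of $\rho^{-2}$ in the second inequality gives $\Phi_1=O(\rho^{-2})$, and the first then gives $d\Phi_0/d\rho=O(\rho^{-3})$. The system is linear, so all these bounds are proportional to $|F(b,b')|$.

(2) By \eqref{d1} and \eqref{d2}, the derivatives of $\Phi_0(\rho)$ in $b$ and $b'$ are $O(\rho\cdot\rho^{-1}|\Phi_1|)=O(\rho^{-2})$, uniformly on $B\times B$.

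(3) The function $\omega=|\Phi_0|-\rho^{-1}|\Phi_1|$ satisfies
\[
\omega'\ge-C\rho^{-2}\omega+(\delta-C\rho^{-1}-C\rho^{-3})|\Phi_1|\ge-C\rho^{-2}\omega
\]
for large $\rho$. So $e^{-C/\rho}\omega$ is eventually nondecreasing. It tends to $0$, hence $|\Phi_0|\le\rho^{-1}|\Phi_1|$ for large $\rho$. Substituting this in the second inequality of \eqref{ineq} gives the claim.
\end{proof}

\begin{definition}
For $u\in R_b(M)$ and $v\in R_b(M^\dagger)$, extend $u$ and $v$ horizontally and put
\begin{equation}\label{limit}
\la u,v\ra_b=\lim_{\rho\to\infty}e^{-\rho^2|b|^2}\la u(\rho b),v(\rho b)\ra .
\end{equation}
\end{definition}

\begin{lemma}\label{props}
\begin{enumerate}
\item The pairing \eqref{limit} is flat, $W$-equivariant, and contravariant for $H_c(W')$.
\item It is natural: $\la fu,v\ra_b=\la u,f^\dagger v\ra_b$ for every morphism $f$ in $\cO_c(W)$.
\item Let $M=\Delta(\tau)$. Suppose that $c$ and all the components of $u$ and $v$ depend continuously on a real variable, with $k$ fixed. Then so does $\la u,v\ra_b$.
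\end{enumerate}
\end{lemma}

\begin{proof}
Flatness is Proposition \ref{ode}(2). Equivariance and naturality hold before passing to the limit. For $a\in\h'$, the section $\tilde x_au$ is horizontal, and
\[
\la\tilde x_au,v\ra-\la u,y_av\ra=-\sum_{s\notin W'}\kappa_s(r_s,a)F_s(y_{r_s}^{-1},1).
\]
At $\rho b$ the right side is $O(\rho^{-3}e^{\rho^2|b|^2})$, so $\la\tilde x_au,v\ra_b=\la u,y_av\ra_b$. The identity $\la y_au,v\ra_b=\la u,\tilde x_av\ra_b$ is proved in the same way.

In (3), the array $F(b,b)$ is continuous by Lemma \ref{conv}. The coefficients of \eqref{d1} and \eqref{d2} are continuous in $c$, so $\Phi_0(\rho)$ is continuous for each $\rho$. The convergence in Proposition \ref{ode}(1) is locally uniform.
\end{proof}

The main point is that the limit is nondegenerate. We first treat standard modules.

\begin{proposition}\label{key}
Let $\Delta=\Delta(\tau)$ and $\nabla=\Delta^\dagger$. If $u\in R_b(\Delta)$ and $\la u,v\ra_b=0$ for all $v\in R_b(\nabla)$, then $u=0$.
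\end{proposition}

\begin{proof}
Such vectors form a submodule. If it is nonzero, it contains a $W'$-isotypic vector $u\ne0$ killed by $\h'$. Then $y_au=(a,b)u$ for all $a\in\h$. Put $f_\rho=\sum_m\rho^mu_m$, which is an eigenvector with eigenvalue $\rho b$. By \eqref{xt},
\[
\tilde x_{\rho b}f_\rho=\Big(\bh-\frac n2+\sum_{s\in S\cap W'}\kappa_ss\Big)f_\rho=\Big(\rho\frac d{d\rho}+\eta\Big)f_\rho
\]
for a constant $\eta$. So the horizontal extension of $u$ is $u(\rho b)=\rho^\eta f_\rho$.

We estimate $f_\rho$ in two ways in the Fock norm $\|f\|^2=\pi^{-n}\int_\h|f(z)|^2e^{-|z|^2}dz$. Recall that $\sum_i\|\partial_if\|^2=\sum_mm\|f_m\|^2$. The operator $(1-s)/x_{r_s}$ is bounded in this norm: in orthonormal coordinates that include $x_{r_s}$, it sends $x_{r_s}^j$ to $(1-\bar\mu_s^j)x_{r_s}^{j-1}$. By \eqref{dunkl} there is therefore a constant $C$ with
\begin{equation}\label{bdd}
\sum_i\|(y_i-\partial_i)f\|^2\le C^2\|f\|^2 .
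\end{equation}
This gives $(\sqrt m-C)\|u_m\|\le|b|\,\|u_{m-1}\|$. So $f_\rho$ is entire, and $f_\rho$ and its first derivatives have finite norm.

\emph{Lower bound.} By \eqref{bdd}, when $\rho|b|\ge C$,
\[
\frac\rho2\frac d{d\rho}\|f_\rho\|^2=\sum_i\|\partial_if_\rho\|^2\ge(\rho|b|-C)^2\|f_\rho\|^2 .
\]
Integrating, we obtain the following bound, which is trivial if $b=0$:
\begin{equation}\label{low}
\|f_\rho\|\ge\exp\big(\rho^2|b|^2/2-O(\rho)\big).
\end{equation}

\emph{Upper bound.} Put $\varphi(z)=e^{-(z,\rho b)-\rho^2|b|^2/2}f_\rho(z+\rho b)$. This translation is unitary and carries $\partial_i-(e_i,\rho b)$ to $\partial_i$. So \eqref{bdd} gives $\sum_mm\|\varphi_m\|^2\le C^2\|\varphi\|^2$. Fix an integer $l\ge2C^2$. Then $\|\varphi\|^2\le2\sum_{m\le l}\|\varphi_m\|^2$, whence
\begin{equation}\label{jets}
\|f_\rho\|\le O(\rho^l)\,e^{-\rho^2|b|^2/2}\max_{|\alpha|\le l}|\partial^\alpha f_\rho(\rho b)| .
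\end{equation}

Let $B$ be a small ball centered at $b$. The part of $R_{b'}(\nabla)$ killed by $(\h')^{l+1}$ has a basis consisting of the functionals $f\mapsto(\partial^\alpha f(b'),e)$. Here $e$ runs over a basis of $\tau$, and $\partial^\alpha$ over the monomials of degree at most $l$ in the directions of $\h'$. For $a\in\fa$, formula \eqref{dunkl} gives
\[
\tilde y_a=\partial_a-\sum_{s\notin W'}\kappa_s(a,r_s)\,x_{r_s}^{-1}\otimes s
\]
on $\Delta$, so the connection matrix in this frame is bounded on $\widetilde B$. At the points of $\rho B$, the frame is therefore expressed through a horizontal frame with coefficients $e^{O(\rho)}$.

For $v$ in that horizontal frame, the array of $(u,v)$ has $\Phi_0(\infty)=0$ by assumption. Apply Proposition \ref{ode}(3) with $b'=b$, and then integrate \eqref{d2} along a segment of length at most $1$. We get
\[
|F(\rho b,\rho b+a)|\le\exp\big(\rho^2|b|^2-\delta\rho^2/2+O(\rho)\big)\qquad(a\in\fa,\ |a|\le1).
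\]
So the derivatives of $f_\rho$ of order at most $l$ along $\h'$ satisfy the same bound at the points $\rho b+a$. By Cauchy's estimates in $a$, so do all its derivatives of order at most $l$ at $\rho b$. Now \eqref{jets} gives
\[
\|f_\rho\|\le\exp\big(\rho^2|b|^2/2-\delta\rho^2/2+O(\rho)\big),
\]
which contradicts \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{form}]
By Lemma \ref{props}, the pairing defines a morphism of exact functors $\phi_M:R_b(M)\to R_b(M^\dagger)^\dagger$. Since $M$ and $M^\dagger$ have the same composition factors, the source and target of $\phi_M$ have generalized $\bh'$-eigenspaces of the same finite dimensions. For standard $M$ the map is injective by Proposition \ref{key}, hence bijective. An irreducible $L$ is a quotient of a standard module, so $\phi_L$ is surjective, hence bijective. By the five lemma, $\phi_M$ is bijective for all $M$.

If $M$ is Hermitian, \eqref{limit} is thus a nondegenerate Hermitian form on $R_b(M)$. It is contravariant, flat and $W$-equivariant by Lemma \ref{props}. If $M$ is unitary, then $\la u(\rho b),u(\rho b)\ra$ is a sum of nonnegative terms. The limit form is then semidefinite and nondegenerate, so it is positive definite.
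\end{proof}

\begin{remarks}
If $M$ is unitary, it follows that $\Res_bM$ is an orthogonal sum of modules $L(\xi)\otimes V_\xi$, where each $L(\xi)$ is unitary and each $V_\xi$ is a unitary representation of $\pi_1(X)$. This is the form of the conjecture stated in \cite{St}.
\end{remarks}

\section{Asymptotic signatures of irreducible representations}

Let $L$ be irreducible. By \cite[\S3.8]{BE}, its support is $W\fa$ with $\fa=\h^{W'}$ for a parabolic subgroup $W'$, and $R_b(L)$ is nonzero and finite-dimensional for $b\in X$. Theorem \ref{asym} is a tautology when $d=\dim\fa$ is $0$, so we assume $d\ge1$.

The support has $[W:N]$ components. The length of $L$ at the generic point of $\fa$ is the rank over $\C[\fa]$ of $L/I^kL$, where $I$ is the ideal of $\fa$ and $k$ is large. This rank is $\dim R_b(L)$. Hence
\begin{equation}\label{hilb}
\dim L_{\le m}=\big([W:N]\dim R_b(L)+o(1)\big)\frac{m^d}{d!}.
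\end{equation}
We will find positive and negative subspaces whose dimensions add up to this. We first prove two lemmas.

\begin{lemma}\label{trace}
Let $E$ be a finite-dimensional space with a Hermitian form of positive index $n_+$. Let $\omega\mapsto\zeta_\omega\in E$ be a bounded measurable function on a finite measure space $\Omega$. If $\int\la\zeta_\omega,\zeta_\omega\ra\,d\omega\ge0$, then
\[
\Big(\int\la\zeta_\omega,\zeta_\omega\ra\,d\omega\Big)^2\le n_+\iint|\la\zeta_\omega,\zeta_{\omega'}\ra|^2\,d\omega\,d\omega' .
\]
\end{lemma}

\begin{proof}
Pull the form back to $L^2(\Omega)$ along $\varphi\mapsto\int\varphi(\omega)\zeta_\omega\,d\omega$. The result is given by a self-adjoint operator $T$ of finite rank with at most $n_+$ positive eigenvalues. The two integrals are $\tr T$ and $\tr T^2$. Apply the Cauchy--Schwarz inequality to the positive eigenvalues.
\end{proof}

\begin{lemma}\label{tail}
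Let $u,v$ be horizontal sections over $\widetilde B,\widetilde B'$, where $|b|^2\le\theta<1$ on $B\cup B'$. Put $\rho=\sqrt m$. Then, as $m\to\infty$,
\[
e^{-\rho^2(|b|^2+|b'|^2)/2}\sum_{j>m}|F^{(j)}(\rho b,\rho b')|
\]
is exponentially small in $m$, uniformly for $b\in B$ and $b'\in B'$.
\end{lemma}

\begin{proof}
By \eqref{hor}, the components of degree at most $m_0$ of the vectors $pu(\rho b)$, $p\in\Lambda$, satisfy a linear system in $\rho$ with bounded coefficients. The same holds for $v$, so $F^{(m_0)}(\rho b,\rho b')$ is at most $e^{O(\rho)}$. By Lemma \ref{conv}, the sum is at most $e^{O(\rho)}\theta^{m-m_0}e^{\lambda/\theta}$, with $\lambda=\rho^2|b||b'|+O(\rho)$. The prefactor is at most $e^{-\rho^2|b||b'|}$. The product is therefore at most $\exp(m(1-\theta+\log\theta)+O(\rho))$, and $1-\theta+\log\theta<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Fix $\sigma\in\Irr W$ with an invariant inner product. Let $n_\pm^\sigma(m)$ be the positive and negative indices of the form on $E=(\sigma^*\otimes L_{\le m})^W$. Let $p_\pm^\sigma$ be those of the form on $(\sigma^*\otimes R_b(L))^{W'}$; by flatness they do not depend on $b\in X$. We claim that
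\begin{equation}\label{claim}
\liminf_{m\to\infty}\frac{d!}{m^d}\,n_\pm^\sigma(m)\ge\frac{p_\pm^\sigma}{[N:W']}.
\end{equation}
Changing the sign of the form, it suffices to treat the upper sign. We may assume $p:=p_+^\sigma>0$.

The group $N/W'$ acts freely on $X$, and $gX$ is disjoint from $X$ if $g\notin N$. Choose finitely many disjoint small balls in the intersection of the open unit ball of $\fa$ with an open fundamental domain for $N/W'$. For two distinct balls $B,B'$ we then have $WB\cap B'=\emptyset$. By Vitali's covering theorem, we can make
\[
V=\pi^{-d}\sum_B\operatorname{vol}B
\]
arbitrarily close to $1/(d!\,[N:W'])$.

Over each $\widetilde B$ choose horizontal sections $\phi_1,\dots,\phi_p$ of $(\sigma^*\otimes R_b(L))^{W'}$ with $\la\phi_i,\phi_j\ra_b=\delta_{ij}$. Put
\[
\xi_i(b)=[W:W']^{-1/2}e^{-|b|^2/2}\sum_{g\in W/W'}g\phi_i(b)\ \in(\sigma^*\otimes\widehat L)^W .
\]
Then $\la\xi_i(b),\xi_j(b')\ra=e^{-(|b|^2+|b'|^2)/2}\sum_{g\in W/W'}\la g\phi_i(b),\phi_j(b')\ra$. If $b,b'$ lie in the same set $\rho B$, Proposition \ref{ode} gives, uniformly,
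\begin{equation}\label{gauss}
\la\xi_i(b),\xi_j(b')\ra=e^{(b',b)-(|b|^2+|b'|^2)/2}\big(\delta_{ij}+O(\rho^{-2})\big).
\end{equation}
The exponential factor has modulus $e^{-|b-b'|^2/2}$. If $b\in\rho B$ and $b'\in\rho B'$ with $B\ne B'$, then the pairing is exponentially small in $\rho^2$ by \eqref{crude}.

Take $\rho=\sqrt m$ and $\Omega=\bigsqcup_B\rho B\times\{1,\dots,p\}$, with $\pi^{-d}$ times Lebesgue measure on each piece. Let $\zeta_{(b,i)}\in E$ be the part of $\xi_i(b)$ of degree at most $m$. By Lemma \ref{tail}, this truncation changes the pairings by exponentially small amounts. Since $\pi^{-d}\int_\fa e^{-|z|^2}dz=1$, we obtain from \eqref{gauss}
\[
\int\la\zeta_\omega,\zeta_\omega\ra\,d\omega=(p+o(1))Vm^d,\qquad \iint|\la\zeta_\omega,\zeta_{\omega'}\ra|^2\,d\omega\,d\omega'\le(p+o(1))Vm^d .
\]
Lemma \ref{trace} gives $n_+^\sigma(m)\ge(p-o(1))Vm^d$, which proves \eqref{claim}.

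By Frobenius reciprocity, $p_\pm^\sigma$ is the multiplicity of $\sigma$ in $\Ind_{W'}^WR_b(L)^\pm$. Hence
\[
\sum_\sigma\dim\sigma\cdot\frac{p_+^\sigma+p_-^\sigma}{[N:W']}=[W:N]\dim R_b(L).
\]
On the other hand $\sum_\sigma\dim\sigma\cdot(n_+^\sigma(m)+n_-^\sigma(m))=\dim L_{\le m}$. Comparison with \eqref{hilb} shows that in each of the finitely many inequalities \eqref{claim} the limit exists and equality holds.
\end{proof}

\section{Signature characters of parabolic restrictions}

We begin with a reduction to irreducible modules.

\begin{lemma}\label{witt}
Let $M$ be Hermitian. There are unique integers $n_\tau$ with $\sch M=\sum_\tau n_\tau\sch L(\tau)$. They vanish unless $L(\tau)$ is a composition factor of $M$, and $\sch R_b(M)=\sum_\tau n_\tau\sch R_b(L(\tau))$ for every $b$.
\end{lemma}

\begin{proof}
Uniqueness follows by considering the lowest terms $t^{h_c(\tau)}[\tau]$. For the rest we use induction on length. Let $K\subset M$ be irreducible. If the form is nondegenerate on $K$, then $M=K\oplus K^\perp$ and we are done.

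Otherwise $K$ is isotropic, and $\sch M=\sch(K^\perp/K)$. The submodule $R_b(K)$ is isotropic and orthogonal to $R_b(K^\perp)$. Since $M/K^\perp\cong K$, counting dimensions in each eigenspace gives $R_b(K^\perp)=R_b(K)^\perp$. By naturality, the form induced on $R_b(K)^\perp/R_b(K)$ is that of $R_b(K^\perp/K)$. Hence $\sch R_b(M)=\sch R_b(K^\perp/K)$.
\end{proof}

Fix $c_0$ on the segment from $0$ to $c$, and put $c_\eps=c_0+\eps c$ for real $\eps$. A standard module can be reducible only if some difference $h(\sigma)-h(\tau)$ is a positive integer. These differences are linear in the parameter. So there is $\eps_1>0$ such that $L_\eps(\tau)=\Delta_\eps(\tau)$ for all $\tau$ when $0<|\eps|<\eps_1$; the subscript indicates the parameter $c_\eps$.

The eigenvalues of $\bh'$ on modules in $\cO_{c_\eps}(W')$ have the form $j+h_{c_\eps}(\xi)$, with $j\in\Z_{\ge0}$ and $\xi\in\Irr W'$. Shrink $\eps_1$ so that each of these numbers stays within a third of the least gap between their distinct values at $\eps=0$. Do the same for $\bh$. For a series $Q$ with such exponents, let $Q|_0$ be obtained by replacing each exponent by its value at $\eps=0$. This operation commutes with multiplication by $t$.

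\begin{proposition}\label{wall}
For each $\tau$ and each sign, there are integers $n_\sigma$, which vanish unless $h_{c_0}(\sigma)>h_{c_0}(\tau)$, such that for $0<\pm\eps<\eps_1$
\begin{align}
\sch L_\eps(\tau)\big|_0&=\sch L_0(\tau)+\sum_\sigma n_\sigma\sch L_0(\sigma),\label{w1}\\
\sch R_b(L_\eps(\tau))\big|_0&=\sch R_b(L_0(\tau))+\sum_\sigma n_\sigma\sch R_b(L_0(\sigma)).\label{w2}
\end{align}
\end{proposition}

\begin{proof}
Identify the modules $\Delta_\eps(\tau)$ with one graded space $\Delta$, and their duals with one graded space $\nabla$. The operators are polynomial in $\eps$. The contravariant form gives homomorphisms $\Sigma_\eps:\Delta\to\nabla$, polynomial in $\eps$ in each degree and invertible for $0<|\eps|<\eps_1$. The Jantzen filtration of $\Delta_0(\tau)$ is a descending chain of submodules with zero intersection, so it is finite. Hence there is an even $\ell$ such that $\Gamma_\eps=\eps^\ell\Sigma_\eps^{-1}$ is regular at $\eps=0$ in every degree. Put $\gamma_\eps(v,w)=\la\Gamma_\eps v,w\ra$. For $\eps\ne0$, the Hermitian module $(\nabla,\gamma_\eps)$ is $L_\eps(\tau)$ with its form multiplied by a positive scalar.

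\emph{Step 1: the Jantzen layers.} Let $\nabla^k$ consist of the values $v=v(0)$ of polynomials $v(\eps)\in\nabla[\eps]$ with $\Gamma_\eps v(\eps)=O(\eps^k)$. These are submodules at the parameter $c_0$, and $\nabla^{\ell+1}=0$. By \cite[Theorem 3.2, Proposition 3.3]{Vo}, the form
\[
\gamma^k(v,w)=\lim_{\eps\to0}\eps^{-k}\la\Gamma_\eps v(\eps),w\ra\qquad(v,w\in\nabla^k)
\]
makes $J^k=\nabla^k/\nabla^{k+1}$ a Hermitian module, and $\sch L_\eps(\tau)|_0=\sum_k(\pm1)^k\sch J^k$. The lowest degree $\tau$ lies in $J^\ell$ and is positive there. Applying Lemma \ref{witt} to the $J^k$ gives \eqref{w1}, and reduces \eqref{w2} to
\begin{equation}\label{w3}
\sch R_b(L_\eps(\tau))\big|_0=\sum_k(\pm1)^k\sch R_b(J^k).
\end{equation}

\emph{Step 2: lifts.} The operators $y_a$ on $\nabla$ are adjoint to multiplication operators on $\Delta$, so they do not depend on $\eps$. Neither does the space $\cJ=R_b(\nabla)$. We claim that each $v\in R_b(\nabla^k)$ is the value at $0$ of some $v(\eps)\in\cJ[\eps]$ such that every component of $\Gamma_\eps v(\eps)$ is $O(\eps^k)$. For $k=0$ take a constant. For $k\ge1$, let $K$ be the kernel of
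\[
\Gamma_\eps:\nabla[\eps]/(\eps^k)\to\Delta[\eps]/(\eps^k).
\]
It maps onto $\nabla^k$. By Lemma \ref{ex}, the subspace $R_b(K)\subset\cJ[\eps]/(\eps^k)$ maps onto $R_b(\nabla^k)$, which is the claim.

Put $u(\eps)=\eps^{-k}\Gamma_\eps v(\eps)$. Its components are continuous at $0$. It lies in $R_b(\Delta_\eps(\tau))$ and is killed by a fixed power of $\h'$; at $\eps=0$ this follows by continuity. The image of $u(0)$ under $\Delta\to(\nabla^k)^\dagger$ is, in each degree, the functional defined by $\gamma^k$ and $v$. By naturality, for $w\in R_b(\nabla^k)$ the number $\la u(0),w\ra_b$ is therefore the value of the form of $R_b(J^k)$ on the images of $v$ and $w$.

\emph{Step 3: the Gram matrix.} Fix an eigenvalue $\eta$ of $\bh'$ at $\eps=0$, and a $W'$-isotypic component of $\cJ$. Let $\cJ_\eta(\eps)$ be the sum, inside this component, of the generalized $\bh'$-eigenspaces whose eigenvalue specializes to $\eta$. Let $\Pi_\eps$ be the spectral projection onto it. The subspace of $\cJ$ killed by any given power of $\h'$ is finite-dimensional, independent of $\eps$ and stable under $\bh'$, and for a high power it contains all the $\cJ_\eta(\eps)$. So $\Pi_\eps$ is continuous in $\eps$. For $\eps\ne0$ it is self-adjoint for the form $\gamma_{\eps,b}(v,w)=\la\Gamma_\eps v,w\ra_b$ on $R_b(\nabla)$.

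Choose a basis of $\cJ_\eta(0)$ adapted to the filtration by the $R_b(\nabla^k)$, and lift each basis vector as in Step 2. The vectors $\Pi_\eps v(\eps)$ form a basis of $\cJ_\eta(\eps)$ for small $\eps$. If $v$ has level $k$ and $w$ has level at most $k$, then by Lemma \ref{props}(3)
\[
\gamma_{\eps,b}\big(\Pi_\eps v(\eps),\Pi_\eps w(\eps)\big)=\eps^k\la u(\eps),\Pi_\eps w(\eps)\ra_b=\eps^k\big(\la u(0),w\ra_b+o(1)\big).
\]
Divide each basis vector of level $k$ by $|\eps|^{k/2}$. As $\eps\to0^\pm$, the Gram matrix then tends to a block diagonal matrix. By Step 2, its $k$th block is $(\pm1)^k$ times the Gram matrix of the corresponding part of $R_b(J^k)$, which is nondegenerate by Theorem \ref{form}. So the signature of $\cJ_\eta(\eps)$ is as in \eqref{w3} for small $\eps$. The form on $\cJ_\eta(\eps)$ is continuous and nondegenerate for $0<\pm\eps<\eps_1$, so the same holds on this whole interval.
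\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
By Lemma \ref{witt} it suffices to consider irreducible modules. At the parameter $0$, every $L(\tau)=\C[\h]\otimes\tau$ is unitary, so $P_{L(\tau)}=t^{n/2}[\tau]$. Also $R_b(L(\tau))\cong\C[\h']\otimes\tau$ is unitary by Theorem \ref{form}. So all three statements hold at $0$.

In \eqref{w1}, the operation $|_0$ only multiplies by a power of $t$, and the integer matrix relating the two families of signature characters is unitriangular. Hence (1) and (2) hold at $c_0$ if and only if they hold at $c_\eps$, for each $0<|\eps|<\eps_1$. The set of points of the segment from $0$ to $c$ where they hold is thus open and closed. This proves (1) and (2) for every group, and in particular for $W'$.

Now multiply \eqref{w2} by $\sum_i(-t)^i[\bigwedge^i\h'^*]$ and put $t=1$. We find that the classes
\[
\mathsf A(R_b(L(\tau)))-\mathsf A(L(\tau))|_{W'}\qquad(\tau\in\Irr W)
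\]
at $c_\eps$ and at $c_0$ are related by the same invertible matrix. They vanish at the parameter $0$, so they vanish at $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Call the fixed space $\mathfrak f$ of a parabolic subgroup a \emph{flat}, and let $R_{\mathfrak f}$ denote restriction at a generic point of $\mathfrak f$. If $M$ is Hermitian with support of dimension at most $e$, then
\begin{equation}\label{flats}
\lim_{t\to1^-}(1-t)^e\sum_\eta t^\eta\sign M[\eta]=\sum_{\dim\mathfrak f=e}\sign R_{\mathfrak f}(M).
\end{equation}
For irreducible $M$ this follows from Theorem \ref{asym} by Abel summation, and in general from Lemma \ref{witt}. By \eqref{hilb} and exactness, the same formula holds with $\dim$ in place of $\sign$.

Let $d$ be the dimension of the support of $L$, and let $b\in X$ lie in this support. Apply \eqref{flats} to the $H_c(W')$-module $R_b(L)$, whose support has dimension $e=d-\dim\fa$. The flats of dimension $e$ for $W'$ are the spaces $\mathfrak f\cap\h'$, where $\mathfrak f\ni b$ is a flat of dimension $d$ for $W$. The modules $R_{\mathfrak f\cap\h'}R_b(L)$ and $R_{\mathfrak f}(L)$ have the same class $\mathsf A$ by Theorem \ref{exact}(3). By Theorem \ref{exact}(2) and Lemma \ref{witt} they have the same signature character. They also have the same dimension, since parabolic restriction induces ordinary restriction on Grothendieck groups \cite[\S3.6]{BE}.

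The flats $\mathfrak f$ with $R_{\mathfrak f}(L)\ne0$ are conjugate under $W$, so they all contribute the same signature and the same dimension. At least one of them contains $b$. The ratio of this signature to this dimension is $\mathsf a(L)$, by Theorem \ref{asym}.
\end{proof}

\section{Examples}

\textbf{Example 1.} Let $W=\Z/2$ and $c\notin\frac12+\Z_{\ge0}$, and let $L=\Delta(\mathrm{triv})=\C[x]$. The norm of $x^m$ is $\beta_m=\prod_{j=1}^m(j-c(1-(-1)^j))$. For $b=1$, a horizontal section is $u(\rho)=\rho^{-c}\sum_m\rho^mx^m/\beta_m$. Here $\sum_mz^m/\beta_m$ is the Dunkl kernel of rank one, and its classical asymptotics give
\[
\la u,u\ra_b=2^{-c}\pi^{-1/2}\,\Gamma\big(\tfrac12-c\big).
\]
For $\frac12<c<\frac32$ this number is negative. In that range $\beta_m<0$ for all $m\ge1$, so $\mathsf A(L)=[\mathrm{triv}]-2[\mathrm{sgn}]$, which has virtual dimension $-1$, as Theorem \ref{exact} predicts. For $\frac32<c<\frac52$ the form on $\KZ(L)$ is positive although $L$ is not unitary. So the last statement of Theorem \ref{form} has no converse.

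\medskip
\textbf{Example 2.} Let $W$ be arbitrary, let $L=L(\mathrm{triv})$, and let $b$ be a generic point of its support. The module $\Res_bL$ is a nonzero quotient of $\Res_b\Delta(\mathrm{triv})$, which is the polynomial representation of $H_c(W_b)$. Being Hermitian, it is the irreducible quotient $L'$ of that representation. By Theorem \ref{asym},
\[
\mathsf a(L)=\pm\frac{\sign L'}{\dim L'}.
\]

For instance, take $W=S_n$ and $c=r/2$ with $r>0$ odd. By \cite{E}, $W_b=S_2^{\lfloor n/2\rfloor}$. For $S_2$ the irreducible quotient has basis $x^m$, $0\le m<r$, and by Example 1 the norm of $x^m$ has sign $(-1)^{\lceil m/2\rceil}$. Its signature is thus $(-1)^{(r-1)/2}$. We conclude that
\[
\mathsf a(L(\mathrm{triv}))=\pm\, r^{-\lfloor n/2\rfloor}.
\]
For $n\ge2$ this module is killed by $\KZ$, so this value cannot be read off from the Hecke algebra of $S_n$ through that functor.

\begin{thebibliography}{GGOR}

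\bibitem[BE]{BE} R. Bezrukavnikov and P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. (N.S.) \textbf{14} (2009), 397--425.

\bibitem[E]{E} P. Etingof, \emph{Supports of irreducible spherical representations of rational Cherednik algebras of finite Coxeter groups}, arXiv:0911.3208.

\bibitem[ES]{ES} P. Etingof and E. Stoica, \emph{Unitary representations of rational Cherednik algebras}, with an appendix by S. Griffeth, Represent. Theory \textbf{13} (2009), 349--370.

\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, \emph{On the category $\mathcal O$ for rational Cherednik algebras}, Invent. Math. \textbf{154} (2003), 617--651.

\bibitem[La]{La} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. \textbf{117} (1967), 37--52.

\bibitem[Lo]{Lo} I. Losev, \emph{On isomorphisms of certain functors for Cherednik algebras}, arXiv:1011.0211.

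\bibitem[N]{N} E. Norton, \emph{Unitary representations of type B rational Cherednik algebras and crystal combinatorics}, arXiv:2008.05464.

\bibitem[RJ]{RJ} M. R\"osler and M. de Jeu, \emph{Asymptotic analysis for the Dunkl kernel}, arXiv:math/0202083.

\bibitem[SA]{SA} S. Shelley-Abrahamson, \emph{The Dunkl weight function for rational Cherednik algebras}, arXiv:1803.00440.

\bibitem[St]{St} E. Stoica, \emph{Unitary representations of Hecke algebras of complex reflection groups}, arXiv:0910.0680.

\bibitem[V]{V} V. Venkateswaran, \emph{Signatures of representations of Hecke algebras and rational Cherednik algebras}, arXiv:1409.6663.

\bibitem[Vo]{Vo} D. Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. (2) \textbf{120} (1984), 141--187.

\bibitem[Y]{Y} W. L. Yee, \emph{Signatures of invariant Hermitian forms on irreducible highest weight modules}, arXiv:math/0601512.

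\bibitem[Z]{Z} X. Zhao, \emph{A diagrammatic approach to unitary representations of rational Cherednik algebras}, D.Phil. thesis, University of Oxford, 2022.

\end{thebibliography}

\end{document}
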